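# Positivity of Jack and Macdonald Littlewood–Richardson Coefficients by Column Reduction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A conjecture of Stanley predicts that the structure constants of Jack polynomials are nonnegative for $\alpha>0$. Given three partitions whose sizes miss the degree condition by one box, we collect the adjacent structure constants into three exponential sums. We (1) find three inequalities between these sums which survive each of three ways of attaching columns to the partitions, and (2) deduce that every coefficient adjacent to a triple built in this way is nonnegative, and is positive exactly when its Schur analogue is. This holds for all $\alpha>0$, and for Macdonald polynomials with $0<q,t<1$. For arbitrary $\mu$ and $\nu$, it covers every $\lambda$ whose partial sums are within one of those of $\mu+\nu$. The number of rows and the classical multiplicity are unbounded. We conjecture that the inequalities hold for all triples. We do not prove Stanley's conjecture in general.

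*2020 Mathematics Subject Classification:* 05E05; 33D52

## 1 Introduction and statement of results

Stanley [17] conjectured that the scalar products $\langle J_\mu J_\nu,J_\lambda\rangle$ of Jack polynomials lie in $\mathbb Z_{\ge0}[\alpha]$. In particular, the structure constants should be nonnegative for $\alpha>0$. This problem is a main motivation for the spectral theory of the Nazarov–Sklyanin Lax operator $\mathcal L$ [12]. Mickler–Moll [10] showed that the eigenvalues of $\mathcal L$ on the cyclic space of a Jack polynomial are the contents of the addable corners. Mickler [7] used this to obtain identities between structure constants.

Here we weight the same spectral data by structure constants and obtain *inequalities*. These can be carried through an induction on columns, and they yield the positivity statement in Theorem 1.4 below. The theorem concerns a family of triples, and it concerns values at positive parameters, not coefficients in $\alpha$. Its relation to recent announcements is explained in Section 5.2.

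### 1.1 Jack and Macdonald structure constants

Fix $\epsilon,\eta>0$. We treat two cases together, using a bracket $\langle z\rangle$ and functions $g_z$ of a variable $\tau\ge0$.

- **Case (J).** $P_\lambda$ is the monic Jack function with $\alpha=\epsilon/\eta$. We put $\langle z\rangle=z$ and $g_z(\tau)=e^{-z\tau}$.
- **Case (M).** $P_\lambda$ is the monic Macdonald function with $q=e^{-\epsilon}$ and $t=e^{-\eta}$. We put $\langle z\rangle=1-e^{-z}$ and $g_z(\tau)=e^{-z\lfloor\tau\rfloor}$.

In both cases $g_zg_{z'}=g_{z+z'}$. Define the structure constants by
$$P_\mu P_\nu=\sum_\lambda c^\lambda_{\mu\nu}P_\lambda .$$
At $\epsilon=\eta$ they are the classical Littlewood–Richardson coefficients.

### 1.2 Reducible triples

Call a triple of partitions $T=(\mu,\nu,\rho)$ *short* if $|\rho|=|\mu|+|\nu|-1$, and *long* if $|\rho|=|\mu|+|\nu|+1$. Write $\kappa\pm\square_i$ for $\kappa$ with its $i$-th entry changed by $\pm1$. The *neighbors* of $T$ are the coefficients
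$$c^{\rho}_{\mu\mp\square_i,\nu},\qquad c^{\rho}_{\mu,\nu\mp\square_i},\qquad c^{\rho\pm\square_i}_{\mu\nu}$$
whose indices are partitions. Upper signs apply to short triples and lower signs to long ones.

**Definition 1.1.** Let $\bar\kappa$ be $\kappa$ without its first column. A *reduction step* replaces a triple $(\mu,\nu,\rho)$ with $\rho\neq\varnothing$ by

- (a) $(\bar\mu,\nu,\bar\rho)$, if $\ell(\rho)=\ell(\mu)\ge\ell(\nu)$;
- (b) $(\mu,\bar\nu,\bar\rho)$, if $\ell(\rho)=\ell(\nu)\ge\ell(\mu)$;
- (c) $(\bar\mu,\bar\nu,\bar\rho)$, if $\ell(\rho)=\ell(\mu)+\ell(\nu)$.

A short or long triple is *reducible* if some sequence of steps makes its first or second partition empty.

The steps do not simply preserve the neighbors. Undoing a step can create new neighbors, and these are what we have to control.

### 1.3 Admissible systems

**Definition 1.2.** Let $m\in\mathbb R$. An *$m$-system* is a triple of functions $S=(f_1,f_2,h)$ with
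$$f_1(0)=f_2(0)=h(0). \tag{1.1}$$
Here $h$ is a finite real linear combination of the $g_z$ with $z>\max(0,-m)$, and $f_1,f_2$ are such combinations plus constants. Define a linear map $\mathcal F$ by
$$\mathcal F1=0,\qquad \mathcal Fg_z=\frac{\langle z\rangle}{\langle z+m\rangle}\,g_{z+m}.$$
The *flux* of $S$ is $(\Phi_1,\Phi_2,\Psi)=(\mathcal Ff_1,\mathcal Ff_2,\mathcal Fh+K)$, where the constant $K$ is fixed by
$$\Psi(0)=\Phi_1(0)+\Phi_2(0). \tag{1.2}$$

The flux determines $S$, since (1.1) recovers the constant terms of $f_1$ and $f_2$.

**Definition 1.3.** An $m$-system is *admissible* if all coefficients of $f_1,f_2,h$ are nonnegative and, for all $\tau\ge0$,
$$f_1\ge h,\qquad f_2\ge h,\qquad \Psi\ge\Phi_1+\Phi_2 . \tag{1.3}$$

We call the nonnegative multiples of $(g_z,1,g_z)$ and $(1,g_z,g_z)$ *elementary*. They are admissible, with $\Psi=\Phi_1+\Phi_2$. For $u>0$ there are three operations on $m$-systems.

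- For $a=1,2$, the operation $\mathsf A_a^u$ multiplies $f_a$ and $h$ by $g_u$. It is defined if $u>-m$ or if $f_a$ has no constant term.
- The operation $\mathsf M^u$ multiplies the whole flux by $g_u$. It is defined if $u>m$ or if $K=0$.

In (3.1) and (3.3) we attach systems to every short or long triple. Their coefficients are the neighbors multiplied by Pieri coefficients, and their exponents are shifted contents.

### 1.4 The positivity theorem

**Theorem 1.4 (main result).** *Let $\epsilon,\eta>0$, in case (J) or (M).*

1. *Every system attached to a reducible triple is admissible. Up to a positive factor, it is obtained from an elementary system by a sequence of operations $\mathsf A_1,\mathsf A_2,\mathsf M$ read off from the reduction.*
2. *Every neighbor of a reducible triple is nonnegative. It is positive if and only if the corresponding Littlewood–Richardson coefficient is positive.*
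3. *The conclusion of (2) holds for $c^\lambda_{\mu\nu}$ whenever*
$$\delta_j:=\sum_{i\le j}(\mu_i+\nu_i-\lambda_i)\le1\qquad\text{for all } j\ge2. \tag{1.4}$$

*The conclusions of (2) and (3) remain true after transposing all three partitions.*

As a first illustration, take the short triple $(\square,\square,\square)$ in case (J). Its system is $(g_\epsilon,g_\epsilon,g_{2\epsilon})$ with $m=\eta-\epsilon$, and
$$\Psi-\Phi_1-\Phi_2=2\epsilon\int_0^\tau e^{-\eta s}(1-e^{-\epsilon s})\,ds\ \ge 0 .$$
The limit as $\tau\to\infty$ is $K=2\alpha^2/(1+\alpha)=\alpha\,c^{11}_{1,1}$. In general, too, each new neighbor arises as the value at infinity of one of the differences in (1.3).

### 1.5 Organization of the paper

Section 2 recalls the formulas of Macdonald that we need. Appendix A, which does not involve symmetric functions, shows that the three operations preserve admissibility. Section 3 combines the two to prove Theorem 1.4. Section 4 gives examples and states a conjecture. Section 5 discusses earlier work.

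## 2 Review of formulas of Macdonald

Equation numbers of the form VI (7.3) refer to [5]. Their Jack versions are the limits described in [5, VI §10].

### 2.1 Branching and columns

For a box $s\in\kappa$ with arm $a$ and leg $l$, put
$$b_\kappa(s)=\frac{\langle\epsilon a+\eta(l+1)\rangle}{\langle\epsilon(a+1)+\eta l\rangle}>0,\qquad b_\kappa=\prod_{s\in\kappa}b_\kappa(s),\qquad \hat c^\lambda_{\mu\nu}=\frac{b_\mu b_\nu}{b_\lambda}c^\lambda_{\mu\nu}.$$
By VI (7.9′) and (7.3),
$$P_\lambda(x,y)=\sum_{\mu,\nu}\hat c^\lambda_{\mu\nu}P_\mu(x)P_\nu(y),\qquad \hat c^\lambda_{\mu\nu}(\epsilon,\eta)=c^{\lambda'}_{\mu'\nu'}(\eta,\epsilon). \tag{2.1}$$
By VI (7.4) and the first identity in (2.1),
$$c^\lambda_{\mu\nu}=0\quad\text{unless}\quad \mu,\nu\subseteq\lambda\ \text{ and }\ \ell(\lambda)\le\ell(\mu)+\ell(\nu). \tag{2.2}$$

In $n$ variables we have $P_{\kappa+1^n}=x_1\cdots x_nP_\kappa$, by VI (4.17). This defines a basis $P_\kappa$ of the symmetric Laurent polynomials, indexed by weakly decreasing $\kappa\in\mathbb Z^n$. Once the numbers of variables are fixed, $c$ and $\hat c$ extend to such indices, and
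$$c^{\lambda+1^n}_{\mu+1^n,\nu}=c^\lambda_{\mu\nu},\qquad \hat c^{\,\lambda+1^{n_1+n_2}}_{\mu+1^{n_1},\,\nu+1^{n_2}}=\hat c^\lambda_{\mu\nu}. \tag{2.3}$$
In the first identity all indices lie in $\mathbb Z^n$. In the second, $\mu\in\mathbb Z^{n_1}$, $\nu\in\mathbb Z^{n_2}$ and $\lambda\in\mathbb Z^{n_1+n_2}$.

### 2.2 Three Pieri coefficients

Let $p_{\pm1}=\sum_jx_j^{\pm1}$. Let $\varphi_i(\kappa)$ be the coefficient of $P_\kappa$ in $p_1P_{\kappa-\square_i}$. Let $\psi^n_i(\kappa)$ be the coefficient of $P_{\kappa-\square_i}$ in $p_{-1}P_\kappa$, computed in $n$ variables. For $\kappa\in\mathbb Z^n$, both are invariant under $\kappa\mapsto\kappa+1^n$. Put
$$\beta_i(\kappa)=\varphi_i(\kappa)\frac{b_{\kappa-\square_i}}{b_\kappa},\qquad z^n_i(\kappa)=\epsilon\kappa_i+\eta(n-i).$$
By (2.1), the operator
$$\partial P_\kappa=\sum_i\beta_i(\kappa)P_{\kappa-\square_i} \tag{2.4}$$
is $b_\square^{-1}$ times extraction of the linear term in one extra variable. Hence $\partial$ is a derivation.

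The Pieri rule VI (6.24)(iv) says that $e_rP_\kappa$ involves exactly those $P_\lambda$ for which $\lambda/\kappa$ is a vertical $r$-strip. The coefficient is $\prod_s b_\lambda(s)/b_\kappa(s)$, where $s$ runs over the boxes in the rows not meeting the strip. Since $p_{-1}=e_{n-1}/e_n$, the numbers $\varphi_i,\psi_i^n,\beta_i$ are all positive.

**Lemma 2.1.** *If $\kappa$ and $\kappa-\square_i$ are partitions of length at most $n$, and $z=z^n_i(\kappa)$, then*
$$\beta_i(\kappa)=\psi^n_i(\kappa)\frac{\langle z\rangle}{\langle z+\eta-\epsilon\rangle}. \tag{2.5}$$

*Proof.* Let $R(\lambda)$ be the product of $b_\lambda(s)$ over row $i$. The Pieri rule with $r=1$ gives $\beta_i(\kappa)=R(\kappa-\square_i)/R(\kappa)$. With $r=n-1$ it gives $\psi_i^n(\kappa)=R(\kappa-\square_i+1^n)/R(\kappa)$. The second numerator has one extra factor. It comes from a box with arm $\kappa_i-1$ and leg $n-i$, so it equals $\langle z+\eta-\epsilon\rangle/\langle z\rangle$. ∎

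## 3 Proof of main result

All constructions are symmetric in $\mu$ and $\nu$, so statements about step (a) and $\mathsf A_1$ also cover step (b) and $\mathsf A_2$. For $T=(\mu,\nu,\rho)$ we put $B=b_\rho/(b_\mu b_\nu)$.

### 3.1 The systems of a short triple

Let $T$ be short and put $m=\eta-\epsilon$. A *frame* for $T$ is an integer $n\ge\ell(\mu),\ell(\nu),\ell(\rho)$. Working in $n$ variables, define $S_n(T)$ by
$$
\begin{aligned}
f_1&=\sum_{i\le n}\psi^n_i(\mu)\,c^\rho_{\mu-\square_i,\nu}\;g_{z^n_i(\mu)},\qquad
f_2=\sum_{i\le n}\psi^n_i(\nu)\,c^\rho_{\mu,\nu-\square_i}\;g_{z^n_i(\nu)},\\
h&=\sum_{i\le n}\psi^n_i(\rho+\square_i)\,c^{\rho+\square_i}_{\mu\nu}\;g_{z^n_i(\rho+\square_i)}.
\end{aligned}\tag{3.1}
$$
Only weakly decreasing indices are allowed. If $\mu_n=0$, the term $i=n$ of $f_1$ involves a Laurent polynomial and is the constant term. The same applies to $f_2$. All other exponents are at least $\epsilon$, which exceeds $\max(0,-m)$.

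At $\tau=0$, each sum is the coefficient of $P_\rho$ in $p_{-1}P_\mu P_\nu$. So $S_n(T)$ is an $m$-system.

**Lemma 3.1.** *The flux of $S_n(T)$ is given by*
$$
\Phi_1=\sum_i\beta_i(\mu)\,c^\rho_{\mu-\square_i,\nu}\;g_{z^n_i(\mu)+m},\qquad
\Psi=\sum_{i\le n+1}\beta_i(\rho+\square_i)\,c^{\rho+\square_i}_{\mu\nu}\;g_{z^n_i(\rho+\square_i)+m}, \tag{3.2}
$$
*and the analogous formula for $\Phi_2$. Here all indices are partitions. The constant $K$ is the term $i=n+1$ of $\Psi$, and is zero if that term is absent.*

*Proof.* By (2.5), these formulas give $\mathcal Ff_1$, $\mathcal Ff_2$ and $\mathcal Fh$, apart from the term $i=n+1$. That term has exponent $\epsilon-\eta+m=0$. It remains to check (1.2), which is the coefficient of $P_\rho$ in
$$\partial(P_\mu P_\nu)=(\partial P_\mu)P_\nu+P_\mu(\partial P_\nu).\qquad∎$$

**Lemma 3.2.** *Let $n$ be a frame for the short triple $T=(\mu,\nu,\rho)$.*

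1. $S_{n+1}(T)=\mathsf M^\eta S_n(T)$.
2. $S_n(\mu+1^n,\nu,\rho+1^n)=\mathsf A_1^\epsilon S_n(T)$.
3. *If $n=n_1+n_2$ with $n_1\ge\ell(\mu)$ and $n_2\ge\ell(\nu)$, then $S_n(\mu+1^{n_1},\nu+1^{n_2},\rho+1^n)$ is a positive multiple of $\mathsf M^\epsilon S_n(T)$.*

*Proof.* The operations in (1) and (2) are defined, because $\eta>m$ and $\epsilon>-m$. The coefficients in (3.2) do not depend on $n$, which proves (1). Part (2) follows from (3.1), (2.3) and the invariance of $\psi^n_i$.

For (3), note that $K=0$ by (2.2), so $\mathsf M^\epsilon$ is defined. Rewrite the coefficients in (3.2) as
$$B\,\varphi_i(\mu)\,\hat c^\rho_{\mu-\square_i,\nu},\qquad B\,\varphi_i(\rho+\square_i)\,\hat c^{\rho+\square_i}_{\mu\nu}.$$
By (2.3), attaching the three columns changes only the common factor $B$ and raises every exponent by $\epsilon$.

The enlarged triple may have three further terms. One may remove a box from the first column of $\mu+1^{n_1}$, remove one from the first column of $\nu+1^{n_2}$, or add one to the first column of $\rho+1^n$. Each of these violates the length condition in (2.2) and so contributes zero. ∎

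### 3.2 The systems of a long triple

Let $T$ be long and put $m=\epsilon-\eta$. A *frame* is now a pair $(n_1,n_2)$ with $n_1\ge\ell(\mu)$, $n_2\ge\ell(\nu)$ and $n:=n_1+n_2\ge\ell(\rho)$. Define $S_{n_1,n_2}(T)$ by
$$
\begin{aligned}
f_1&=\sum_i\varphi_i(\mu+\square_i)\,c^\rho_{\mu+\square_i,\nu}\;g_{z^{n_1}_i(\mu+\square_i)-m},\\
f_2&=\sum_i\varphi_i(\nu+\square_i)\,c^\rho_{\mu,\nu+\square_i}\;g_{z^{n_2}_i(\nu+\square_i)-m},\\
h&=\sum_i\varphi_i(\rho)\,c^{\rho-\square_i}_{\mu\nu}\;g_{z^n_i(\rho)-m}.
\end{aligned}\tag{3.3}
$$
All indices are partitions. The term $i=n_a+1$ of $f_a$, if present, is its constant term. All other exponents are at least $\eta$, which exceeds $\max(0,-m)$.

At $\tau=0$, each sum is the coefficient of $P_\rho$ in $p_1P_\mu P_\nu$. So (3.3) is an $m$-system.

**Lemma 3.3.** *The flux of $S_{n_1,n_2}(T)$ is given by*
$$
\Phi_1=B\sum_{i\le n_1}\psi_i^{n_1}(\mu+\square_i)\,\hat c^\rho_{\mu+\square_i,\nu}\;g_{z^{n_1}_i(\mu+\square_i)},\qquad
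\Psi=B\sum_{i\le n}\psi^n_i(\rho)\,\hat c^{\rho-\square_i}_{\mu\nu}\;g_{z^n_i(\rho)}, \tag{3.4}
$$
*and the analogous formula for $\Phi_2$. Here $\hat c$ is computed in $n_1+n_2$ variables, and all weakly decreasing indices are allowed. The constant $K$ is the term $i=n$ of $\Psi$ if $\rho_n=0$, and is zero otherwise.*

*Proof.* By (2.5), the map $\mathcal F$ multiplies each nonconstant term of (3.3) by the corresponding ratio $\psi_i/\beta_i$. Since $\varphi_i(\kappa)/\beta_i(\kappa)=b_\kappa/b_{\kappa-\square_i}$, this gives the nonconstant terms of (3.4).

To check (1.2), let $x$ and $y$ consist of $n_1$ and $n_2$ variables. Take the coefficient of $P_\mu(x)P_\nu(y)$ in
$$p_{-1}(x,y)P_\rho(x,y)=p_{-1}(x)P_\rho(x,y)+p_{-1}(y)P_\rho(x,y).\qquad∎$$

**Lemma 3.4.** *Let $(n_1,n_2)$ be a frame for the long triple $T=(\mu,\nu,\rho)$.*

1. $S_{n_1+1,n_2}(T)=\mathsf A_1^\eta S_{n_1,n_2}(T)$.
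2. *If $n_1\ge\ell(\nu),\ell(\rho)$, then $S_{n_1,n_2}(\mu+1^{n_1},\nu,\rho+1^{n_1})=\mathsf A_1^\epsilon S_{n_1,n_2}(T)$.*
3. *$S_{n_1,n_2}(\mu+1^{n_1},\nu+1^{n_2},\rho+1^n)$ is a positive multiple of $\mathsf M^\epsilon S_{n_1,n_2}(T)$.*

*Proof.* The operations in (1) and (3) are defined, because $\eta>-m$ and $\epsilon>m$. The coefficients in (3.3) do not depend on the frame, which proves (1). Part (3) follows from (3.4) and (2.3).

For (2), consider first the terms that add a box to $\mu$ or $\nu$ in row $n_1+1$. They vanish both before and after the columns are attached, by the containment condition in (2.2). In particular $f_1$ has no constant term, so $\mathsf A_1^\epsilon$ is defined. A term that removes a box from the first column of $\rho+1^{n_1}$ vanishes for the same reason. All remaining coefficients are unchanged by (2.3), and the exponents in $f_1$ and $h$ rise by $\epsilon$. ∎

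### 3.3 Admissibility

*Proof of part (1) of Theorem 1.4.* We use induction on the number of reduction steps, treating all frames at once.

Suppose first that $\nu=\varnothing$. If $\rho$ is not obtained from $\mu$ by adding or removing a box, the system is zero. If $\rho=\mu-\square_i$, the system is $\psi^n_i(\mu)(g_z,1,g_z)$ with $z=z_i^n(\mu)$, which is elementary. If $\rho=\mu+\square_i$, it is
$$\varphi_i(\rho)\,(g_z,\;g_{\eta n_2},\;g_{z+\eta n_2}),\qquad z=\epsilon\mu_i+\eta(n_1+1-i)\ge0 .$$
This is elementary if $z=0$. If $z>0$, it arises from an elementary system by $n_2$ applications of $\mathsf A_2^\eta$. The case $\mu=\varnothing$ is symmetric.

Now suppose that one step reduces $T=(\mu,\nu,\rho)$ to $T^\circ$, and that the claim holds for $T^\circ$. By Definition 1.1, $T$ has a smallest frame. It is $\ell(\rho)$ if $T$ is short, and $(\ell(\mu),\ell(\nu))$ if $T$ is long. This is also a frame for $T^\circ$.

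In this frame, parts (2) and (3) of Lemmas 3.2 and 3.4 obtain the system of $T$ from that of $T^\circ$ by one operation and a positive rescaling. Part (1) of the same lemmas reaches all larger frames. Every operation preserves admissibility by Proposition A.1. ∎

The order in which $\mathsf A_1,\mathsf A_2,\mathsf M$ occur in this proof depends only on the triple, its reduction and the frame. So does the form of the initial elementary system. Proposition A.2 therefore gives the following.

**Lemma 3.5.** *Fix a reducible triple and a frame. Each of the three constants $f_1(\infty)$, $f_2(\infty)$, $K$ either vanishes for all $\epsilon,\eta>0$ in both cases (J) and (M), or is positive for all of them.*

### 3.4 Signs of the neighbors

*Proof of part (2) of Theorem 1.4.* Call a coefficient *definite* if it is zero for all parameters in both cases, or positive for all of them. We show by the same induction that every neighbor is definite. Setting $\epsilon=\eta$ then identifies which alternative holds.

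If $\mu$ or $\nu$ is empty, each neighbor is $0$, $1$ or a Pieri coefficient, and so is definite.

Suppose that one step reduces $T$ to $T^\circ$, and use the smallest frame of $T$. By (2.2) and (2.3), each neighbor of $T$ is identically zero or is a positive multiple of a fixed neighbor of $T^\circ$, with the following exceptions.

- *$T$ is short and the step is (a), or symmetrically (b).* Removing a box from the first column of $\mu$ gives a positive multiple of $f_1(\infty)$ for $T^\circ$, by Lemma 3.2(2). Adding a box to the first column of $\rho$ gives a positive multiple of $K$ for $T$, by Lemma 3.1.
- *$T$ is long and the step is (c).* Adding a box to the first column of $\mu$ or $\nu$ gives a positive multiple of $f_1(\infty)$ or $f_2(\infty)$ for $T$. Removing a box from the first column of $\rho$ gives a positive multiple of $K$ for $T^\circ$, by Lemma 3.3 and (2.3).

All of these exceptions are definite by Lemma 3.5. ∎

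### 3.5 Partitions close to $\mu+\nu$

Fix $j$, and split each partition $\kappa$ into $\kappa^{\uparrow}=(\kappa_1,\dots,\kappa_j)$ and $\kappa^{\downarrow}=(\kappa_{j+1},\kappa_{j+2},\dots)$. We need the following standard factorization.

**Lemma 3.6.** *If $\delta_j<0$, then $c^\lambda_{\mu\nu}=0$. If $\delta_j=0$, then $c^\lambda_{\mu\nu}=c^{\lambda^\uparrow}_{\mu^\uparrow\nu^\uparrow}\,c^{\lambda^\downarrow}_{\mu^\downarrow\nu^\downarrow}$.*

*Proof.* Let $x=(x_1,\dots,x_j)$. By (2.1) and (2.2), the part of $P_\kappa(x,y)$ of highest degree in $x$ is $P_{\kappa^\uparrow}(x)\sum_\sigma\hat c^\kappa_{\kappa^\uparrow\sigma}P_\sigma(y)$. Transpose by (2.1), and delete the $j$ common columns one at a time using (2.2) and (2.3). This shows that the sum equals $P_{\kappa^\downarrow}(y)$.

These leading parts are linearly independent. Comparing the highest degrees in $x$ on the two sides of $P_\mu P_\nu=\sum c^\lambda_{\mu\nu}P_\lambda$ gives both claims. ∎

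*Proof of part (3) of Theorem 1.4.* We may assume $|\lambda|=|\mu|+|\nu|$ and $\delta_j\ge0$ for all $j$. By Lemma 3.6 we may cut the partitions at every $j$ with $\delta_j=0$. A block with one row contributes the factor $1$.

So assume that the partitions have at most $N\ge2$ rows, that $\delta_1=r\ge1$, and that $\delta_2=\dots=\delta_{N-1}=1$. Then $\lambda_N\ge1$, and
$$\rho:=\lambda-\square_N=\mu+\nu+(-r,\;r-1,\;0,\dots,0). \tag{3.5}$$
It suffices to show that every short triple of the form (3.5) is reducible. Let $\ell(\mu)\ge\ell(\nu)\ge1$.

If $\ell(\mu)\ge2$ or $r=1$, then $\ell(\rho)=\ell(\mu)$. Step (a) applies and gives a smaller triple of the same form. Otherwise $\ell(\mu)=\ell(\nu)=1$ and $\ell(\rho)=2$. Step (c) then gives a triple of the same form with $r-1$ in place of $r$. Hence the triple is reducible, and part (2) applies.

Finally, the statement about transposes follows from the second identity in (2.1). This completes the proof of Theorem 1.4. ∎

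## 4 On the systems attached to a triple

### 4.1 Examples

Each operation costs a number of arithmetic steps proportional to the number of rows, so part (1) of Theorem 1.4 is also a quick way to compute.

Take case (J) with $\epsilon=1$ and $\eta=k=1/\alpha$. Start from $S_1(\square,\square,\square)=(g_1,g_1,g_2)$ and apply $\mathsf M^k$, $\mathsf A_1^1$ and $\mathsf A_2^1$ in turn. The result is $S_2(21,21,32)$:
$$f_1=f_2=\frac{2}{k+1}\,g_{k+2}+\frac{2(2k+1)}{(k+1)(k+2)}\,g_1,\qquad h=\frac{2(2k+1)}{(k+1)(k+2)}\,g_{k+4}+\frac2{k+1}\,g_3 .$$
By Lemma 3.1,
$$c^{321}_{21,21}=kK=\frac{6\alpha(2\alpha^2+11\alpha+2)}{(\alpha+2)(2\alpha+1)(3\alpha+2)} .$$
This is the smallest coefficient of classical multiplicity two. After passing to the integral normalization, it agrees with the value studied in [8].

The reducible family is larger than the one described by (1.4). Steps (b), (a), (c) give
$$(4311,4311,6533)\to(4311,32,5422)\to(32,32,4311)\to(21,21,32).$$
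The neighbor $c^{65331}_{4311,4311}$ has classical value $4$, so it is positive for all parameters. Its sequence $\delta$ is $(2,3,2,1)$.

The multiplicities are unbounded. At $\epsilon=\eta$, the composite $\mathsf A_2^\epsilon\mathsf A_1^\epsilon\mathsf M^\eta$ doubles $h(0)$ whenever $f_1$ and $f_2$ have no constant terms, and in that situation $K=h(0)$. Hence for $\mu=\nu=(N-1,\dots,2,1)$ and $\lambda=\mu+\nu-\square_1+\square_N$, the classical value is $2^{N-2}$.

### 4.2 An admissibility conjecture

The systems (3.1) and (3.3) are defined whether or not the triple is reducible.

**Conjecture 4.1.** *Every system attached to a short or long triple is admissible.*

This is a strengthening of the nonnegativity of all structure constants. Besides Theorem 1.4, we can offer the following evidence.

**Proposition 4.2.** *Conjecture 4.1 holds for all short triples in case (J) with $\epsilon=\eta=1$.*

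*Proof.* Let $V_\kappa$ be the irreducible $U(n)$-modules, and put
$$W=\operatorname{Hom}_{U(n)}\big(V_\rho,\ (\mathbb C^n)^*\otimes V_\mu\otimes V_\nu\big).$$
Let $X_1$ and $X_2$ be the Hermitian operators on $W$ induced by $-\sum_{i,j}E_{ij}\otimes E_{ji}$, acting on $(\mathbb C^n)^*\otimes V_\mu$ and on $(\mathbb C^n)^*\otimes V_\nu$ respectively.

By the Casimir formula, this element acts on $V_{\kappa-\square_i}\subset(\mathbb C^n)^*\otimes V_\kappa$ as the scalar $\kappa_i+n-i$. Thus $X_1,X_2\ge0$, and (3.1) reads
$$f_a=\operatorname{tr}e^{-\tau X_a},\qquad h=\operatorname{tr}e^{-\tau(X_1+X_2)} .$$
The first two inequalities in (1.3) follow from the monotonicity of eigenvalues. Since $m=0$, the third says that $X\mapsto\operatorname{tr}(1-e^{-\tau X})$ is subadditive on positive semidefinite matrices. This is Rotfel'd's inequality [13]. ∎

## 5 Comments and comparison with previous results

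### 5.1 Comments on the Lax operator and on middle convolution

In the notation of [10], put $\varepsilon_1=\epsilon$ and $\varepsilon_2=-\eta$. The exponents of $f_1$ in (3.3) are then $\eta n_1+[s]$, where $[s]$ runs over the eigenvalues of $\mathcal L$ on the cyclic space of $j_\mu$. Up to the normalization of Jack polynomials, the factors $\varphi_i$ are Kerov's transition probabilities [4], which are the weights of the associated spectral measure. So $f_1$ is a Laplace transform of that measure, reweighted by structure constants. Our proof itself uses only the Pieri rule and the identities of Section 2.

The proof of Proposition 4.2 suggests thinking of an admissible system as a substitute for a pair of positive matrices, with real numbers in place of eigenvalue multiplicities. From this point of view, $\mathsf A$ and $\mathsf M$ imitate addition and middle convolution in Katz's algorithm for rigid local systems [3]. We use this only as an analogy.

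### 5.2 Comparison with work on Stanley's conjectures

The identities (2.3) and the idea of deleting first columns are not new. See Roth [14] for the classical reduction rules. Safonkin [16] uses the identity behind step (c) to multiply rectangular Macdonald polynomials. What we add is the set of inequalities (1.3), which control the coefficients that these rules do not reach.

Product formulas for various families of classical multiplicity one are due to Stanley [17], Naqvi [11], Matveev–Wei [6] and Alexandersson–Mickler [1], among others. Yip [18] gave a formula for all Macdonald structure constants, whose terms have both signs. Mickler [8] studies a conjectural formula for a family of multiplicity two.

Safonkin [15] has announced a product formula for all coefficients of multiplicity one. He also reports a Lean proof of the multiplicity-one conjecture by Mickler [9]. The title of [9] mentions, in addition, the Macdonald generalization proposed by Ben Dali–D'Adderio [2], which is a positivity conjecture. We know [9] only through [15], and cannot say whether it proves that conjecture. If it does, the sign statements (2) and (3) of Theorem 1.4 also follow from it. Part (1) is a separate statement, and we know no way to derive it from positivity of the structure constants.

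### 5.3 Limits of the method

A triple with $\max(\ell(\mu),\ell(\nu))<\ell(\rho)<\ell(\mu)+\ell(\nu)$ admits no reduction step. To treat such triples in the same spirit, one would have to move several boxes at once. We have not found inequalities for several boxes that are preserved by the corresponding operations.

## A Operations on admissible systems

### A.1 Notation

All functions below are right-continuous and of locally bounded variation. We write $G^-(\tau)$ for the left limit of $G$ at $\tau$, and $\int$ for the Stieltjes integral over $(0,\tau]$. The product rule is $d(FG)=F^-dG+G\,dF$.

Let $\sigma$ be Lebesgue measure in case (J), and counting measure on the positive integers in case (M). Then $dg_z=-\langle z\rangle g_z^-\,d\sigma$ in both cases. Definition 1.2 therefore gives
$$d\Phi_a=g_m^-\,df_a,\qquad d\Psi=g_m^-\,dh. \tag{A.1}$$

Put
$$D_a=f_a-h,\qquad E=\Psi-\Phi_1-\Phi_2 .$$
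These functions vanish at $\tau=0$. Their limits at infinity are $D_a(\infty)=f_a(\infty)$ and $E(\infty)=K$.

Fix $u>0$, and write $w=g_u$ and $\omega=-dw$. Then $\omega$ is a positive measure. If $G(0)=0$, the product rule gives
$$\int w^-\,dG=wG+\int G\,\omega . \tag{A.2}$$

### A.2 Preservation of the inequalities

**Proposition A.1.** *Whenever they are defined, the operations $\mathsf A_1^u$, $\mathsf A_2^u$ and $\mathsf M^u$ preserve admissibility.*

*Proof.* We mark the transformed functions with a tilde.

*The operation $\mathsf A_1^u$.* The coefficients of $f_1,f_2,h$ do not change, and
$$\tilde D_1=wD_1,\qquad \tilde D_2=D_2+(1-w)h . \tag{A.3}$$
By (A.1) we have $dE=-g_m^-(dD_1+df_2)$. Applying the same relation to the new system gives
$$d\tilde E=-g_m^-\big(w^-dD_1-D_1\,\omega+df_2\big)=w^-dE+g_m^-D_1\,\omega+g_m^-(1-w^-)(-df_2).$$
Integrating by means of (A.2), we obtain
$$\tilde E=wE+\int\big(E+g_m^-D_1\big)\,\omega+\int g_m^-(1-w^-)(-df_2). \tag{A.4}$$
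The measure $-df_2$ is nonnegative, because $f_2$ has nonnegative coefficients. So every term in (A.3) and (A.4) is nonnegative. The operation $\mathsf A_2^u$ is symmetric.

*The operation $\mathsf M^u$.* Here
$$\tilde E=wE. \tag{A.5}$$
By (A.1) we have $dD_1=-g_{-m}^-\,d(E+\Phi_2)$. Hence
$$d\tilde D_1=-g_{-m}^-\,d\big(w(E+\Phi_2)\big)=w^-dD_1+g_{-m}^-(E+\Phi_2)\,\omega ,$$
and (A.2) gives
$$\tilde D_1=wD_1+\int\big(D_1+g_{-m}^-(E+\Phi_2)\big)\,\omega . \tag{A.6}$$
The symmetric formula holds for $\tilde D_2$. Since $\Phi_1,\Phi_2\ge0$, all terms are nonnegative.

It remains to check the coefficients. Each nonconstant coefficient of the new system is a positive multiple of an old coefficient or of $K=E(\infty)\ge0$. The new constant terms are $\tilde D_a(\infty)\ge0$. ∎

### A.3 Vanishing does not depend on the parameters

The *type* of an admissible system records which of the functions $h,\Phi_1,\Phi_2,D_1,D_2,E$ vanish identically, and which of the constants $D_1(\infty),D_2(\infty),K$ vanish.

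**Proposition A.2.** *The type of a transformed admissible system depends only on the old type and on which of $\mathsf A_1,\mathsf A_2,\mathsf M$ is applied. It does not depend on $m$, on $u$, or on the case (J) or (M).*

*Proof.* The right sides of (A.4) and (A.6) vanish identically if $E$, $D_1$ and $\Phi_2$ all do. We claim that otherwise both have positive limits at infinity.

Indeed, if $E$ or $D_1$ is not identically zero, then it is positive on a set of positive $\omega$-measure, because it vanishes at $0$. If $\Phi_2\not\equiv0$, then $\Phi_2>0$ everywhere, and $-df_2$ has positive density with respect to $\sigma$. In each case one of the integrals is positive.

This settles $\tilde E$ and $\tilde K$ for $\mathsf A_1$. It also settles $\tilde D_1$ and $\tilde D_1(\infty)$ for $\mathsf M$, and by symmetry $\tilde D_2$ and $\tilde D_2(\infty)$.

For $\mathsf A_1$, the remaining data are determined by (A.3) and the relations $\tilde h=wh$ and $\tilde\Phi_2=\Phi_2$, together with one observation. We have $\tilde\Phi_1\equiv0$ exactly when $f_1\equiv0$, and by (1.1) this happens exactly when $h\equiv0$.

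For $\mathsf M$, we have $\tilde\Phi_a=w\Phi_a$, $\tilde E=wE$ and $\tilde K=0$. Finally, $\tilde h\equiv0$ exactly when $\Psi\equiv0$, and by (1.2) this happens exactly when $\Phi_1\equiv\Phi_2\equiv0$. ∎

## References

[1] Alexandersson P., Mickler R., New cases of the strong Stanley conjecture, arXiv:2309.13870.

[2] Ben Dali H., D'Adderio M., Macdonald characters from a new formula for Macdonald polynomials, arXiv:2404.03904.

[3] Katz N.M., Rigid local systems, *Ann. of Math. Stud.*, Vol. 139, Princeton University Press, 1996.

[4] Kerov S., Anisotropic Young diagrams and Jack symmetric functions, *Funct. Anal. Appl.* **34** (2000), 41–51.

[5] Macdonald I.G., Symmetric functions and Hall polynomials, 2nd ed., Oxford University Press, 1995.

[6] Matveev K., Wei Y., Factorization of certain Macdonald Littlewood–Richardson coefficients, arXiv:2301.06500.

[7] Mickler R., Jack Littlewood–Richardson coefficients and the Nazarov–Sklyanin Lax operator, arXiv:2306.11115.

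[8] Mickler R., Hidden structure of Jack Littlewood–Richardson coefficients, arXiv:2605.10608.

[9] Mickler R., StanleyConjecture: Lean 4 formalization of Stanley's conjectures on Jack Littlewood–Richardson coefficients and of the Macdonald generalization of Ben Dali and D'Adderio, 2026, github.com/ryanmickler/StanleyConjecture (as cited in [15]).

[10] Mickler R., Moll A., Spectral theory of the Nazarov–Sklyanin Lax operator, *SIGMA* **19** (2023), 063, arXiv:2211.01586.

[11] Naqvi Y., A product formula for certain Littlewood–Richardson coefficients for Jack and Macdonald polynomials, *J. Algebraic Combin.* **44** (2016), 603–643.

[12] Nazarov M., Sklyanin E., Integrable hierarchy of the quantum Benjamin–Ono equation, *SIGMA* **9** (2013), 078.

[13] Rotfel'd S.Yu., The singular numbers of the sum of completely continuous operators, in *Topics in Mathematical Physics*, Vol. 3, Consultants Bureau, 1969, 73–78.

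[14] Roth M., Reduction rules for Littlewood–Richardson coefficients, arXiv:1004.5133.

[15] Safonkin N., Remarks on Stanley's conjecture for Macdonald polynomials, arXiv:2612.37640.

[16] Safonkin N., Products of rectangular Macdonald polynomials, arXiv:2612.47180.

[17] Stanley R.P., Some combinatorial properties of Jack symmetric functions, *Adv. Math.* **77** (1989), 76–115.

[18] Yip M., A Littlewood–Richardson rule for Macdonald polynomials, *Math. Z.* **272** (2012), 1259–1290.
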